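# The follow-the-leader limit without compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Di Francesco and Rosini that the follow-the-leader particle system converges to the entropy solution of $\rho_t+(\rho v(\rho))_x=0$. A telescoping energy identity bounds the consistency error by $O(N^{-1/2})$ for arbitrary bounded, compactly supported data, vacuum included. Comparing two particle systems then shows that the densities form a Cauchy sequence in $C([0,T];L^1)$. The only result on conservation laws that we quote is Kružkov's uniqueness theorem.

## 1. The theorem

Let $v:[0,\infty)\to\mathbb R$ be locally Lipschitz and nonincreasing. Set $v(r)=v(0)$ for $r<0$, and let $f(r)=rv(r)$. Let $\bar\rho\ge0$ be bounded and compactly supported, with mass $L>0$. Put $R=\|\bar\rho\|_\infty$, and let $[a,b]$ be the convex hull of the support of $\bar\rho$.

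An *entropy solution* of $\rho_t+f(\rho)_x=0$, $\rho(0)=\bar\rho$, is a function $\rho\in L^\infty([0,\infty);L^1\cap L^\infty(\mathbb R))$ such that

$$
\int_0^\infty\!\!\int\Big(|\rho-k|\varphi_t+\operatorname{sgn}(\rho-k)\big(f(\rho)-f(k)\big)\varphi_x\Big)dx\,dt+\int|\bar\rho-k|\,\varphi(0,x)\,dx\ge0
\tag{1}
$$

for all $k\in\mathbb R$ and all $0\le\varphi\in C_c^\infty([0,\infty)\times\mathbb R)$. By Kružkov's theorem [9] there is at most one entropy solution. Its existence will follow from our proof.

For $N\ge1$ let $\ell=L/N$, and choose $a=\bar x_0<\dots<\bar x_N=b$ so that $\bar\rho$ has mass $\ell$ on each $[\bar x_i,\bar x_{i+1}]$. The follow-the-leader system is

$$
\dot x_i=v\Big(\frac{\ell}{x_{i+1}-x_i}\Big)\quad(0\le i<N),\qquad \dot x_N=v(0),\qquad x_i(0)=\bar x_i .
\tag{2}
$$

Its density and its empirical measure are

$$
\rho^N(t)=\sum_{i=0}^{N-1}\frac{\ell}{x_{i+1}(t)-x_i(t)}\,\mathbf 1_{[x_i(t),x_{i+1}(t))},
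\qquad
\tilde\rho^N(t)=\ell\sum_{i=0}^{N-1}\delta_{x_i(t)} .
$$

The Wasserstein distance $W_1$ between two measures of mass $L$ is the $L^1$ distance between their cumulative distribution functions. Finally, let

$$
\mu(\varepsilon)=\sup_{|h|\le\varepsilon}\|\bar\rho(\cdot+h)-\bar\rho\|_1 ,
$$

which tends to $0$ as $\varepsilon\to0$.

**Theorem.** *The entropy solution $\rho$ exists, and the following hold for every $T>0$.*

**(i)** *$\rho^N\to\rho$ in $C([0,T];L^1(\mathbb R))$. More precisely, for all $\varepsilon>0$ and $N\ge 1$,*

$$
\sup_{t\le T}\|\rho^N(t)-\rho(t)\|_1\le 6\mu(\varepsilon)+\frac{C}{\varepsilon\sqrt N},
\tag{3}
$$

*where $C$ depends only on $T$, $L$, $b-a$ and $v(0)-v(R)$.*

**(ii)** *$\sup_{t\le T}W_1(\tilde\rho^N(t),\rho(t))\to0$.*

**(iii)** *The whole sequence $(\rho^{2^n})_n$ converges to $\rho$ almost everywhere on $[0,\infty)\times\mathbb R$ if either of the following holds:*

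- **(A)** *$\bar\rho\in BV(\mathbb R)$;*
- **(B)** *$v$ is $C^1$ and strictly decreasing on $[0,\infty)$, and $r\mapsto rv'(r)$ is nonincreasing there.*

The main theorem of [4] takes $N=2^n$ and $v$ strictly decreasing and $C^1$, and assumes (A) or (B). It asserts that $\rho^N\to\rho$ almost everywhere and in $L^1_{\rm loc}$, and that $\tilde\rho^N\to\rho$ in $L^1_{\rm loc}([0,\infty);W_1)$. All of this is contained in the theorem above.

## 2. Earlier proofs and what is new

The proof of Di Francesco and Rosini [4] was shortened by Di Francesco, Fagioli and Rosini [5], who also allow data without compact support. Theirs is the shortest proof I know that covers both (A) and (B). It uses:

- a total variation bound in case (A), and a discrete Oleinik inequality in case (B);
- a Wasserstein estimate of time continuity;
- a generalized Aubin–Lions lemma;
- separate consistency computations for the weak and entropy formulations;
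- the Chen–Rascle theorem on initial traces.

Recent extensions such as [3] follow the same compactness strategy. Holden and Risebro [7] gave a short compactness proof for $BV$ data under further conditions on $v$.

For $BV$ data there are also quantitative arguments in the style of Kuznetsov [8]. Marconi, Radici and Stra [10] obtained the sharp rate $N^{-1/2}$ for a related particle scheme, together with an existence proof that avoids compactness. Ørke [11] obtained order $1/2$ in the initial spacing for a scheme that includes (2). Both use bounds on the total variation. For rough data, see also the Oleinik-based approach of [6] and the compensated compactness approach of Storbugt [12]. I have not compared hypotheses with [12] in detail, and I claim no priority for qualitative convergence outside (A) and (B).

**The new proof** replaces the ingredients listed above by an energy identity (Lemma 1) and one entropy inequality (Lemma 2). The entropy inequality is used twice: to prove the Cauchy property (Lemma 3), and to identify the limit. We never bound the total variation of $\rho^N$, and we use no compactness or trace theorem. Parts (i) and (ii) need neither (A) nor (B), and the proof gives the error bound (3) for all the data considered.

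The alternative (A)/(B) enters only in (iii). The arguments of [4, 5] give almost everywhere convergence along a subsequence, which is how [5] states it. That much follows at once from (i). Section 5 proves it for the whole sequence, as stated in [4].

Several ideas are borrowed. Doubling of variables is due to Kružkov [9], and its use for approximate solutions to Kuznetsov [8]. Lemma 1 is a particle analogue of the "weak $BV$" estimates for finite volume schemes, which are combined with Kuznetsov's method in [1, 2]. Lemma 2 is a form of the entropy computation in [4, 5, 11], shortened by working with $\min(\rho,k)$. Inequality (9) is a weakened form of the discrete Oleinik inequality of [4], which we reprove.

## 3. Four lemmas

Fix $T>0$ and put

$$
V=v(0)-v(R),\qquad D=b-a+VT,\qquad A=L\sqrt{2TVD}.
$$

For $0\le i<N$ write $I_i=[x_i,x_{i+1})$, $d_i=x_{i+1}-x_i$ and $r_i=\ell/d_i$. Set $r_{-1}=r_N=0$ and $v_i=v(r_i)$. Then (2) reads $\dot x_i=v_i$ for $0\le i\le N$, and

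$$
\dot d_i=v_{i+1}-v_i,\qquad \dot r_i=-\frac{r_i(v_{i+1}-v_i)}{d_i}\qquad(0\le i<N).
\tag{4}
$$

Sums without limits run over $0\le i<N$, and $\wedge$ denotes the minimum.

To solve (2), replace $d_i$ on its right-hand side by $\max(d_i,\ell/R)$. The modified system is globally Lipschitz, so it has a global solution. Initially $d_i\ge\ell/R$, and whenever $d_i\le\ell/R$ we have $\dot d_i=\dot x_{i+1}-v(R)\ge0$. Hence $d_i\ge \ell/R$ at all times, and we have found the unique solution of (2).

It follows that $0\le\rho^N\le R$ and $\rho^N\in C([0,\infty);L^1)$. Also, $\rho^N(t)$ has mass $L$ and is supported in

$$
J_t=[a+v(R)t,\ b+v(0)t],
$$

an interval of length at most $D$ for $t\le T$.

The consistency error will be measured by

$$
e^N=\sum r_i\,|v_{i+1}-v_i|\,\mathbf 1_{I_i}.
$$

**Lemma 1 (energy).** $\displaystyle\int_0^T\|e^N(t)\|_1\,dt\le A/\sqrt N$.

*Proof.* Let

$$
E(t)=\sum\int_{\ell/R}^{d_i(t)}\big(v(0)-v(\ell/s)\big)\,ds .
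$$

The integrand lies in $[0,V]$, so $0\le E\le VD$ on $[0,T]$. Put $w_i=v(0)-v_i$. Since $\dot d_i=w_i-w_{i+1}$ and $w_N=0$,

$$
\dot E=\sum w_i(w_i-w_{i+1})=\tfrac12w_0^2+\tfrac12\sum(w_i-w_{i+1})^2 .
$$

Thus $\int_0^T\sum(v_{i+1}-v_i)^2dt\le2VD$. By Cauchy–Schwarz,

$$
\int_0^T\|e^N\|_1\,dt=\ell\int_0^T\sum|v_{i+1}-v_i|\,dt\le\ell\sqrt{NT}\sqrt{2VD}=\frac A{\sqrt N}.\qquad\square
$$

**Lemma 2 (entropy).** *Let $k\ge0$ and $m=\rho^N\wedge k$. For $0\le\varphi\in C^1([0,\infty)\times\mathbb R)$ and $0\le t_1\le t_2$,*

$$
\Big[\int m\varphi\,dx\Big]_{t_1}^{t_2}\ge\int_{t_1}^{t_2}\!\!\int\big(m\varphi_t+f(m)\varphi_x-e^N|\varphi_x|\big)\,dx\,dt .
\tag{5}
$$

*Proof.* Put $m_i=r_i\wedge k$ for $-1\le i\le N$. Put $c_{-1}=0$ and

$$
c_i=\mathbf 1_{\{r_i<k\}}\,r_i(v_{i+1}-v_i)\qquad(0\le i<N).
$$

For $0\le i<N$ the function $m_i$ is Lipschitz in time, and (4) gives $\dot m_i=-c_i/d_i$ almost everywhere. Differentiating $\int m\varphi\,dx=\sum m_i\int_{I_i}\varphi\,dx$, we get for almost every $t$

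$$
\frac d{dt}\int m\varphi\,dx-\int\big(m\varphi_t+f(m)\varphi_x\big)dx
=\sum_{i=0}^{N}B_i\,\varphi(t,x_i)-\sum\frac{c_i}{d_i}\int_{I_i}\varphi\,dx,
\tag{6}
$$

where

$$
B_i=m_{i-1}\big(v_i-v(m_{i-1})\big)+m_i\big(v(m_i)-v_i\big).
$$

We claim that $B_i\ge c_{i-1}$. The second term of $B_i$ is nonnegative, because $m_i\le r_i$. If $i=0$ or $r_{i-1}<k$, the first term equals $c_{i-1}$, and the claim follows. Otherwise $m_{i-1}=k$ and $c_{i-1}=0$. In that case $B_i=0$ if $r_i\ge k$, and $B_i=k(v_i-v(k))\ge0$ if $r_i<k$.

The right-hand side of (6) is therefore at least

$$
\sum c_i\Big(\varphi(t,x_{i+1})-\frac1{d_i}\int_{I_i}\varphi\,dx\Big)\ge-\sum|c_i|\int_{I_i}|\varphi_x|\,dx\ge-\int e^N|\varphi_x|\,dx .
$$

Integrate in time. $\square$

For $\varepsilon>0$ let $\omega(x)=\varepsilon^{-1}\cos^2\big(\frac{\pi x}{2\varepsilon}\big)\mathbf 1_{\{|x|\le\varepsilon\}}$. This is a nonnegative $C^1$ function with $\int\omega=1$ and $\|\omega'\|_1=2/\varepsilon$. For two particle numbers $N$ and $M$, possibly equal, define

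$$
Q_{NM}(t)=\iint|\rho^N(t,x)-\rho^M(t,y)|\,\omega(x-y)\,dx\,dy .
$$

**Lemma 3 (comparison).** *For $0\le t\le T$,*

$$
Q_{NM}(t)\le Q_{NM}(0)+\frac{4A}{\varepsilon}\big(N^{-1/2}+M^{-1/2}\big).
$$

*Proof.* Define

$$
\begin{aligned}
H(t,s)&=\iint\big(\rho^N(t,x)\wedge\rho^M(s,y)\big)\,\omega(x-y)\,dx\,dy,\\
G(t,s)&=\iint f\big(\rho^N(t,x)\wedge\rho^M(s,y)\big)\,\omega'(x-y)\,dx\,dy .
\end{aligned}
$$

Since $|p-q|=p+q-2(p\wedge q)$, we have $Q_{NM}(t)=2L-2H(t,t)$. The function $G$ is continuous, because $f$ is Lipschitz on $[0,R]$ and both densities belong to $C([0,\infty);L^1)$.

Apply (5) with $k=\rho^M(t_2,y)$ and $\varphi=\omega(\cdot-y)$, and integrate in $y$:

$$
H(t_2,t_2)-H(t_1,t_2)\ge\int_{t_1}^{t_2}\Big(G(\tau,t_2)-\frac2\varepsilon\|e^N(\tau)\|_1\Big)d\tau .
$$

Apply (5) to $\rho^M$ with $k=\rho^N(t_1,x)$ and $\varphi=\omega(x-\cdot)$, and integrate in $x$:

$$
H(t_1,t_2)-H(t_1,t_1)\ge\int_{t_1}^{t_2}\Big(-G(t_1,\tau)-\frac2\varepsilon\|e^M(\tau)\|_1\Big)d\tau .
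$$

Add these inequalities and sum over the intervals $[t_1,t_2]$ of a partition of $[0,t]$. As the mesh tends to zero, $G(\tau,t_2)-G(t_1,\tau)\to0$ uniformly, by the uniform continuity of $G$ on $[0,T]^2$. Hence

$$
H(t,t)-H(0,0)\ge-\frac2\varepsilon\int_0^t\big(\|e^N\|_1+\|e^M\|_1\big)d\tau ,
$$

and Lemma 1 finishes the proof. $\square$

**Lemma 4 (initial data).** *For every $\varepsilon>0$,*

$$
\eta_N:=\|\rho^N(0)-\bar\rho\|_1\le4\mu(\varepsilon)+\frac{2L(b-a)}{\varepsilon N}.
$$

*In particular, $\eta_N\to0$.*

*Proof.* On each initial cell $I$, the value of $\rho^N(0)$ is the mean $\bar\rho_I$ of $\bar\rho$. At most $(b-a)/\varepsilon$ cells are longer than $\varepsilon$, and each contributes at most $2\ell$ to $\eta_N$.

Any other cell $I$ lies in an interval $I'$ of length $\varepsilon$. For every constant $c$ we have $\int_I|\bar\rho-\bar\rho_I|\le2\int_I|\bar\rho-c|$. Taking $c=\bar\rho(y)$ and averaging over $y\in I'$ gives

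$$
\int_I|\bar\rho-\bar\rho_I|\,dx\le\frac2\varepsilon\int_{-\varepsilon}^{\varepsilon}\int_I|\bar\rho(x+h)-\bar\rho(x)|\,dx\,dh .
$$

These cells therefore contribute at most $4\mu(\varepsilon)$ in total. $\square$

## 4. Proof of (i) and (ii)

**The sequence is Cauchy.** At a fixed time $t\le T$, multiply

$$
|\rho^N(x)-\rho^M(x)|\le|\rho^N(x)-\rho^M(y)|+|\rho^M(x)-\rho^M(y)|
$$

by $\omega(x-y)$ and integrate. This gives $\|\rho^N(t)-\rho^M(t)\|_1\le Q_{NM}(t)+Q_{MM}(t)$. The triangle inequality also gives $Q_{NM}(0)\le\eta_N+\eta_M+\mu(\varepsilon)$. By Lemma 3,

$$
\sup_{t\le T}\|\rho^N(t)-\rho^M(t)\|_1\le2\mu(\varepsilon)+\eta_N+3\eta_M+\frac{4A}\varepsilon\big(N^{-1/2}+3M^{-1/2}\big).
\tag{7}
$$

Letting $N,M\to\infty$ and then $\varepsilon\to0$ shows that $(\rho^N)$ is Cauchy in $C([0,T];L^1)$ for every $T$.

Call the limit $\rho$. It satisfies $\rho(0)=\bar\rho$ and $0\le\rho\le R$, and $\rho(t)$ has mass $L$ and support in $J_t$. Letting $M\to\infty$ in (7) and using Lemma 4 gives (3), with $C=2L(b-a)+4A$.

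**The limit is the entropy solution.** Fix $0\le\varphi\in C_c^\infty([0,\infty)\times\mathbb R)$, and take $T$ so large that $\varphi=0$ for $t\ge T$. Write

$$
\Lambda(u)=\int_0^T\!\!\int\big(u\varphi_t+f(u)\varphi_x\big)dx\,dt+\int u(0,x)\varphi(0,x)\,dx .
$$

Note that $\Lambda$ vanishes on constants. Let $N\to\infty$ in (5) with $t_1=0$ and $t_2=T$. The error term disappears by Lemma 1, so

$$
\Lambda(\rho\wedge k)\le0
\tag{8}
$$

for $k\ge0$. For $k<0$, (8) holds because $\rho\wedge k$ is constant.

Taking $k=R$ gives $\Lambda(\rho)\le0$. The same limit with $k=R$ and the test function $\|\varphi\|_\infty-\varphi$ gives $\Lambda(\rho)\ge0$, because the mass is constant. Thus $\Lambda(\rho)=0$. Now use the identities

$$
|\rho-k|=\rho+k-2(\rho\wedge k),\qquad
\operatorname{sgn}(\rho-k)\big(f(\rho)-f(k)\big)=f(\rho)+f(k)-2f(\rho\wedge k).
$$

They show that the left-hand side of (1) equals $\Lambda(\rho)+\Lambda(k)-2\Lambda(\rho\wedge k)$, which is nonnegative by (8). This proves (i).

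**The empirical measures.** The distribution functions of $\tilde\rho^N(t)$ and $\rho^N(t)$ differ by at most $\ell$. Those of $\rho^N(t)$ and $\rho(t)$ differ by at most $\|\rho^N(t)-\rho(t)\|_1$. All three agree outside $J_t$. Hence, for $t\le T$,

$$
W_1\big(\tilde\rho^N(t),\rho(t)\big)\le D\big(\ell+\|\rho^N(t)-\rho(t)\|_1\big),
$$

and (ii) follows from (i). $\square$

## 5. Proof of (iii)

By Fubini's theorem it suffices to prove convergence for almost every $x$ at each fixed $t>0$.

**Case (A).** Here $\mu(\varepsilon)\le\varepsilon\operatorname{TV}(\bar\rho)$. Taking $\varepsilon=N^{-1/4}$ in (3) gives $\|\rho^N(t)-\rho(t)\|_1=O(N^{-1/4})$. Therefore $\sum_n|\rho^{2^n}(t)-\rho(t)|$ is integrable, and its terms tend to zero almost everywhere.

**Case (B).** We first show that, at all times,

$$
z_i:=\frac{t\,(v_{i+1}-v_i)}{d_i}<2\qquad(0\le i<N).
\tag{9}
$$

Put $z_N=0$ and $p_i=-r_iv'(r_i)\ge0$. By (4), $t\dot v_i=p_iz_i$ for $0\le i\le N$, and so

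$$
\dot z_i=\frac{z_i-z_i^2}{t}+\frac{p_{i+1}z_{i+1}-p_iz_i}{d_i}\qquad(0\le i<N,\ t>0).
$$

All the $z_i$ vanish at $t=0$. Suppose there is a first time at which some $z_i$ equals $2$. At that time $\dot z_i\ge0$ and $z_{i+1}\le2$. Moreover $v_{i+1}>v_i$, so $r_{i+1}<r_i$, and (B) gives $p_{i+1}\le p_i$. The last display then gives $\dot z_i\le-2/t<0$. This contradiction proves (9).

Now fix $t>0$. Let $u_N=v(\rho^N(t,\cdot))$, let $K$ be a Lipschitz constant of $v$ on $[0,R]$, and put $\kappa_N=\sqrt{2K\ell/t}$. We claim that

$$
u_N(x')-u_N(x)\le\frac2t(x'-x)+\kappa_N\qquad\text{for }x<x'.
\tag{10}
$$

If $x\notin[x_0,x_N)$, this holds because $u_N(x)=v(0)$ is the largest possible value. Otherwise $x\in I_i$ and $x'\in I_j$ with $i<N$ and $i\le j\le N$, where $I_N=[x_N,\infty)$. The left-hand side of (10) is then $v_j-v_i$. Summing (9) gives the first of the two bounds

$$
v_j-v_i\le\frac2t(x_j-x_i)\le\frac2t(x'-x)+\frac{2d_i}t,
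\qquad
v_j-v_i\le v(0)-v_i\le\frac{K\ell}{d_i}.
$$

Since $\min(2d_i/t,\,K\ell/d_i)\le\kappa_N$, (10) follows.

Averaging (10) to the right and to the left of a point $x$ gives, for $h>0$,

$$
\frac1h\int_x^{x+h}u_N-\frac ht-\kappa_N\ \le\ u_N(x)\ \le\ \frac1h\int_{x-h}^xu_N+\frac ht+\kappa_N .
$$

By (i), $u_N\to v(\rho(t,\cdot))$ in $L^1_{\rm loc}(\mathbb R)$, and $\kappa_N\to0$. Letting $N\to\infty$ and then $h\to0$, we find that $u_N(x)\to v(\rho(t,x))$ at every Lebesgue point of $v(\rho(t,\cdot))$. Since $v|_{[0,R]}$ has a continuous inverse, $\rho^N(t,x)\to\rho(t,x)$ for almost every $x$. $\square$
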